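\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\HM}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[A short proof of the sharp bound for Menger curvature]{A Short Proof of the Sharp Lower Bound for Integral Menger Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{integral Menger curvature, knot energy, symmetrisation, rectifiable curve, round circle}
\subjclass[2020]{49Q10; 53A04, 28A75}

\begin{abstract}
Dohmen and Scholtes recently showed that, for $p\geq 2$, a round circle has strictly smaller integral Menger curvature $\M_p$ than any other embedded closed $C^1$ curve of the same length. We give a short proof of their theorem in which no singular integral occurs. We integrate one elementary inequality for triangles, pass to a limit by dominated convergence, and apply Wirtinger's inequality.

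The argument needs a tangent only almost everywhere. For all $p\geq2$ it therefore also covers closed rectifiable curves whose length equals the measure of their image, a case previously settled for $p>3$.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{Menger curvature} $c(x,y,z)$ of three points in $\R^d$ is the inverse radius of the circle through them. If the points are pairwise distinct and span a triangle of area $A$, then
\begin{align}\label{mengerFormula}
	c(x,y,z)=\frac{4A}{\abs{x-y}\,\abs{y-z}\,\abs{z-x}}.
\end{align}
We put $c(x,y,z)=0$ for collinear points, and in particular when two of them agree.

This quantity entered harmonic analysis when Melnikov \cite{Melnikov} found that symmetrising a product of two Cauchy kernels produces $c^2$. His identity underlies the work of Melnikov and Verdera \cite{MV} on the Cauchy integral and that of Tolsa \cite{Tolsa} on analytic capacity. In geometric measure theory, L\'eger \cite{Leger} derived rectifiability from the integrability of $c^2$. Its use in geometric knot theory goes back to Gonzalez and Maddocks \cite{GM}; see \cite{SvdM} for a survey.

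For an arc length parametrised closed curve $\gamma:\sphere_L=\R/L\Z\to\R^d$ and $p>0$, the \emph{integral Menger curvature} is
\begin{align*}
	\M_p(\gamma)\vcentcolon=\iiint_{\sphere_L^3}c\bigl(\gamma(s),\gamma(t),\gamma(u)\bigr)^p\,\dd s\,\dd t\,\dd u\in[0,\infty].
\end{align*}
It is homogeneous of degree $3-p$ under dilations. On a round circle of length $L$ we have $c=2\pi/L$ almost everywhere, so the energy is $(2\pi)^pL^{3-p}$.

Strzelecki, Szuma\'nska and von der Mosel \cite{SSvdM2010} developed the self-avoidance and regularity theory of $\M_p$ for $p>3$. The question whether the circle minimises $\M_p$ at fixed length was raised in \cite[Section~1.1]{SSvdM2013} and \cite[Problem~5.1]{SvdM}. Circles were known to be stationary by work of Hermes \cite{Hermes}, and to be local minimisers for $p>3$ by work of Knappmann \cite{Knappmann}. For the corresponding question about other knot energies, see \cite{ACFGH,DD}. Dohmen and Scholtes \cite[Theorem~1]{DS} gave the following answer, and the purpose of this note is to prove it more simply.

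\begin{theorem}[Sharp lower bound; Dohmen and Scholtes]\label{mainTheorem}
	Suppose that $d\geq2$, $p\geq2$, and that $\gamma\in C^1(\sphere_L,\R^d)$ is an embedded curve with $\abs{\gamma'}=1$. Then
	\begin{align*}
		(2\pi)^pL^{3-p}\leq\M_p(\gamma),
	\end{align*}
	and the two sides agree precisely when $\gamma$ is a round circle.
\end{theorem}

With a few additional lines, the proof also removes the smoothness assumption.

\begin{theorem}[Rectifiable curves]\label{rectifiableTheorem}
	For all $d\geq2$ and $p\geq2$, the conclusion of Theorem~\ref{mainTheorem} holds for every arc length parametrised closed rectifiable curve $\gamma:\sphere_L\to\R^d$ with $\HM^1(\gamma(\sphere_L))=L$.
\end{theorem}

For $p>3$ this was obtained in \cite[Corollary~2]{DS} by means of the regularity theory of \cite{SSvdM2010}. We do not need that theory, and we also reach the range $2\leq p\leq3$, which contains the scale-invariant exponent. The condition on the image cannot be omitted, since a segment traversed back and forth has zero energy.

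Let us outline the proof and compare it with that of \cite{DS}. Dohmen and Scholtes symmetrise the kernel $v/\abs{v}^2$, test its integral along the curve against the position vector, and conclude with Wirtinger's inequality and the monotonicity of $L^p$ means. We owe this strategy to them. To handle the singularity, they cut the kernel off near the diagonal. The cut-off destroys the symmetry between the three points, and the resulting discrepancy is the main difficulty of their proof \cite[Sections~3 and~4]{DS}. It is treated by expanding the kernel with an error controlled by the modulus of continuity of $\gamma'$, separating local and distant contributions, estimating the error terms, and evaluating a dilogarithmic integral.

We normalise $L=2\pi$ and work instead with the smooth kernel
\begin{align}\label{kernel}
	G_\epsilon(v)\vcentcolon=\frac{v}{\abs{v}^2+\epsilon^2}-\frac v2,\qquad v\in\R^d,\quad\epsilon>0.
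\end{align}
The key point is that $G_\epsilon$ can still be symmetrised exactly. This gives a lower bound for $c^2$ that holds for all triples of points and can be integrated over the whole of $\sphere_L^3$. One term of the bound integrates to a square, and two involve only a single chord. The remaining term is an explicit rational function of the side lengths, and its limit follows directly from dominated convergence. No cut-off, kernel expansion or decomposition of the domain is needed. The summand $-v/2$ in \eqref{kernel} completes a square, and so takes the place of the pairing identity and the Cauchy--Schwarz step in \cite[Section~5]{DS}.

Adding $\epsilon^2$ to the denominator is a classical device. On the line it gives the conjugate Poisson kernel, and in the plane it is a special case of the suppressed kernels of Nazarov, Treil and Volberg \cite{NTV}. The limit of our remainder term corresponds to the diagonal correction found by Tolsa and Verdera \cite{TV} in the plane and used in \cite{DS}. Testing a Hilbert transform against the position variable is also familiar from the free Cram\'er--Rao inequality of Voiculescu \cite{Voiculescu}. None of these results is used below.

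By scaling, it suffices to treat $L=2\pi$. We assume this from now on and write $\sphere=\sphere_{2\pi}$. The inequality to be proved then reads $8\pi^3\leq\M_p(\gamma)$.

\section{Menger curvature and regularised symmetrisation}

For $\epsilon>0$ and $x,y,z\in\R^d$, define
\begin{align*}
	\rho_\epsilon(x,y,z)&\vcentcolon=\frac{\epsilon^2\abs{y-z}^2}{(\abs{x-y}^2+\epsilon^2)(\abs{x-z}^2+\epsilon^2)(\abs{y-z}^2+\epsilon^2)},\\
	Q_\epsilon(x,y,z)&\vcentcolon=2\,G_\epsilon(y-x)\cdot G_\epsilon(z-x)+\frac{\abs{y-z}^2}{\abs{y-z}^2+\epsilon^2}-\frac{\abs{y-z}^2}{4}-\rho_\epsilon(x,y,z).
\end{align*}
Both functions are continuous on $(\R^d)^3$. The following lemma is our substitute for Melnikov's identity.

\begin{lemma}[Three-point inequality]\label{triangleLemma}
	For all $\epsilon>0$ and $x_1,x_2,x_3\in\R^d$,
	\begin{align}\label{triangleInequality}
		Q_\epsilon(x_1,x_2,x_3)+Q_\epsilon(x_2,x_3,x_1)+Q_\epsilon(x_3,x_1,x_2)\leq c(x_1,x_2,x_3)^2.
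	\end{align}
\end{lemma}
\begin{proof}
	Let $(i,j,k)$ run through the three cyclic permutations of $(1,2,3)$, and put
	\begin{align*}
		q_i=\abs{x_j-x_k}^2,\qquad w_i=\frac1{q_i+\epsilon^2},\qquad m_i=2(x_j-x_i)\cdot(x_k-x_i)=q_j+q_k-q_i.
	\end{align*}
	Then $m_j+m_k=2q_i$ and $\sum m_i=\sum q_i$. Heron's formula for the area $A$ of the triangle says that $\sum m_iq_i=16A^2$. With $W=w_1w_2w_3$ we have $w_jw_k=(q_i+\epsilon^2)W$, and hence
	\begin{align*}
		\sum2\,G_\epsilon(x_j-x_i)\cdot G_\epsilon(x_k-x_i)
		&=\sum m_i\bigl(w_k-\tfrac12\bigr)\bigl(w_j-\tfrac12\bigr)\\
		&=W\sum m_i(q_i+\epsilon^2)-\tfrac12\sum(m_j+m_k)w_i+\tfrac14\sum m_i\\
		&=16A^2W+\sum\bigl(\epsilon^2q_iW-q_iw_i+\tfrac14q_i\bigr).
	\end{align*}
	Since $\epsilon^2q_iW=\rho_\epsilon(x_i,x_j,x_k)$, the left-hand side of \eqref{triangleInequality} equals $16A^2W$. This vanishes if two of the points coincide. Otherwise it is at most $16A^2/(q_1q_2q_3)$, which is $c(x_1,x_2,x_3)^2$ by \eqref{mengerFormula}.
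\end{proof}

\section{The remainder term}

For a continuous curve $\gamma:\sphere\to\R^d$, set
\begin{align*}
	r_\epsilon(s)\vcentcolon=\iint_{\sphere^2}\rho_\epsilon\bigl(\gamma(s),\gamma(t),\gamma(u)\bigr)\,\dd t\,\dd u.
\end{align*}

\begin{lemma}[Limit of the remainder]\label{remainderLemma}
	Let $s\in\sphere$ be a point at which $\gamma$ is differentiable with $\abs{\gamma'(s)}=1$, and suppose that for some $\lambda>0$
	\begin{align}\label{chordArc}
		\lambda\abs{h}\leq\abs{\gamma(s+h)-\gamma(s)}\qquad\text{for all }\abs{h}\leq\pi.
	\end{align}
	Then $0\leq r_\epsilon(s)\leq\pi^2/\lambda^2$ for all $\epsilon>0$, and $r_\epsilon(s)\to2\pi^2/3$ as $\epsilon\downarrow0$.
\end{lemma}
\begin{proof}
	Write $\gamma_\epsilon(h)=(\gamma(s+\epsilon h)-\gamma(s))/\epsilon$. Substituting $t=s+\epsilon h$ and $u=s+\epsilon k$ gives
	\begin{align*}
		r_\epsilon(s)=\iint_{\abs{h},\abs{k}\leq\pi/\epsilon}
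		\frac1{1+\abs{\gamma_\epsilon(h)}^2}\,
		\frac1{1+\abs{\gamma_\epsilon(k)}^2}\,
		\frac{\abs{\gamma_\epsilon(h)-\gamma_\epsilon(k)}^2}{1+\abs{\gamma_\epsilon(h)-\gamma_\epsilon(k)}^2}\,\dd h\,\dd k.
	\end{align*}
	By \eqref{chordArc}, the integrand is at most $(1+\lambda^2h^2)^{-1}(1+\lambda^2k^2)^{-1}$, whose integral over $\R^2$ is $\pi^2/\lambda^2$. As $\gamma_\epsilon(h)\to h\gamma'(s)$ for each $h$, dominated convergence and the substitution $v=h-k$ yield
	\begin{align*}
		\lim_{\epsilon\downarrow0}r_\epsilon(s)=\int_\R\frac{v^2}{1+v^2}\int_\R\frac{\dd k}{(1+k^2)(1+(k+v)^2)}\,\dd v.
	\end{align*}
	The inner integral is the usual convolution of two Poisson kernels and equals $2\pi/(4+v^2)$. The limit is therefore
	\begin{equation*}
		\frac{2\pi}3\int_\R\Bigl(\frac4{4+v^2}-\frac1{1+v^2}\Bigr)\,\dd v=\frac{2\pi}3(2\pi-\pi)=\frac{2\pi^2}3.\qedhere
	\end{equation*}
\end{proof}

\section{The quadratic inequality}

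We use Wirtinger's inequality \cite[Theorem~258]{HLP} in the following form. If $f:\sphere\to\R$ is Lipschitz and has mean zero, then $\int f^2\leq\int(f')^2$, with equality only if $f$ is a linear combination of $\cos$ and $\sin$. Let $\bar\gamma$ be the mean value of $\gamma$, and put
\begin{align*}
	V\vcentcolon=\int_\sphere\abs{\gamma(s)-\bar\gamma}^2\,\dd s=\frac1{4\pi}\iint_{\sphere^2}\abs{\gamma(t)-\gamma(u)}^2\,\dd t\,\dd u.
\end{align*}

\begin{theorem}[The case $p=2$]\label{quadraticTheorem}
	If $\gamma\in C^1(\sphere,\R^d)$ is embedded and $\abs{\gamma'}=1$, then
	\begin{align}\label{keyInequality}
		8\pi^3+6\pi^2(2\pi-V)\leq\M_2(\gamma).
	\end{align}
	Consequently $8\pi^3\leq\M_2(\gamma)$, and equality forces $\gamma$ to be a round circle.
\end{theorem}
\begin{proof}
	\emph{Step 1: Integration of the three-point inequality.}
	Insert $\gamma(s),\gamma(t),\gamma(u)$ into \eqref{triangleInequality} and integrate over $\sphere^3$. The three summands on the left have the same integral. The first term of $Q_\epsilon$ contributes
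	\begin{align*}
		2\int_\sphere\Bigl\lvert\int_\sphere G_\epsilon\bigl(\gamma(t)-\gamma(s)\bigr)\,\dd t\Bigr\rvert^2\,\dd s\geq0.
	\end{align*}
	Dropping it, we obtain
	\begin{align}\label{integrated}
		2\pi\iint_{\sphere^2}\frac{\abs{\gamma(t)-\gamma(u)}^2}{\abs{\gamma(t)-\gamma(u)}^2+\epsilon^2}\,\dd t\,\dd u-2\pi^2V-\int_\sphere r_\epsilon(s)\,\dd s\leq\frac13\M_2(\gamma).
	\end{align}
	The function $(s,h)\mapsto\abs{\int_0^1\gamma'(s+\tau h)\,\dd\tau}$ is continuous on the compact set $\sphere\times[-\pi,\pi]$. It equals $1$ for $h=0$ and $\abs{\gamma(s+h)-\gamma(s)}/\abs{h}>0$ otherwise. Thus \eqref{chordArc} holds with one $\lambda>0$ for all $s$. By injectivity of $\gamma$, Lemma~\ref{remainderLemma} and bounded convergence, letting $\epsilon\downarrow0$ in \eqref{integrated} gives
	\begin{align*}
		8\pi^3-2\pi^2V-\frac{4\pi^3}3\leq\frac13\M_2(\gamma),
	\end{align*}
	which is \eqref{keyInequality}.

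	\emph{Step 2: Wirtinger's inequality.}
	Applied to the components of $\gamma-\bar\gamma$, it shows that $V\leq\int\abs{\gamma'}^2=2\pi$. Hence $8\pi^3\leq\M_2(\gamma)$. If equality holds, then $V=2\pi$ by \eqref{keyInequality}, so that $\gamma(s)=\bar\gamma+a\cos s+b\sin s$ with $a,b\in\R^d$. Since $\abs{b\cos s-a\sin s}=1$ for all $s$, the vectors $a$ and $b$ are orthonormal, and $\gamma$ is a unit circle.
\end{proof}

\section{Higher exponents and proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{mainTheorem}]
	The measure of $\sphere^3$ is $8\pi^3$. For $p\geq2$, Theorem~\ref{quadraticTheorem} and Jensen's inequality therefore give
	\begin{align*}
		1\leq\Bigl(\frac{\M_2(\gamma)}{8\pi^3}\Bigr)^{p/2}\leq\frac{\M_p(\gamma)}{8\pi^3}.
	\end{align*}
	If $\M_p(\gamma)=8\pi^3$, then also $\M_2(\gamma)=8\pi^3$, and $\gamma$ is a round circle. Conversely, the unit circle has energy $8\pi^3$.
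\end{proof}

\begin{proof}[Proof of Theorem \ref{rectifiableTheorem}]
	Now $\gamma$ is Lipschitz with $\abs{\gamma'}=1$ almost everywhere. Once \eqref{keyInequality} is known, Step~2 and the preceding proof need nothing more than this. So it suffices to prove \eqref{keyInequality}.

	By the area formula \cite[Theorem~3.2.3]{Federer}, the Lebesgue measure of a Borel set $B\subset\sphere$ is
	\begin{align*}
		\abs{B}=\int_{\gamma(\sphere)}\#\bigl(B\cap\gamma^{-1}(x)\bigr)\,\dd\HM^1(x).
	\end{align*}
	Taking $B=\sphere$ and using $\HM^1(\gamma(\sphere))=2\pi$, we see that the points with more than one preimage lie in a Borel set $Z$ with $\HM^1(Z)=0$. Taking $B=\gamma^{-1}(Z)$ then gives $\abs{\gamma^{-1}(Z)}=0$.

	Let $E_n$ be the set of those $s$ for which \eqref{chordArc} holds with $\lambda=1/n$. These sets are closed and increase with $n$, and $\gamma$ is injective on each of them. If $s\notin\gamma^{-1}(Z)$ and $\abs{\gamma'(s)}=1$, then $h\mapsto\abs{\gamma(s+h)-\gamma(s)}/\abs{h}$ extends to a positive continuous function on $[-\pi,\pi]$, so $s$ belongs to some $E_n$. It follows that $\ell_n\vcentcolon=\abs{E_n}\to2\pi$.

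	We integrate \eqref{triangleInequality} over $E_n^3$ instead of $\sphere^3$. The first term of $Q_\epsilon$ again yields the integral of a square. Because $\abs{y-z}^2$, $\rho_\epsilon$ and $c^2$ are non-negative, we may enlarge their domains of integration to find
	\begin{align*}
		\ell_n\iint_{E_n^2}\frac{\abs{\gamma(t)-\gamma(u)}^2}{\abs{\gamma(t)-\gamma(u)}^2+\epsilon^2}\,\dd t\,\dd u-2\pi^2V-\int_{E_n}r_\epsilon(s)\,\dd s\leq\frac13\M_2(\gamma).
	\end{align*}
	Lemma~\ref{remainderLemma} applies with $\lambda=1/n$ at almost every $s\in E_n$. For fixed $n$, bounded convergence as $\epsilon\downarrow0$ thus gives
	\begin{align*}
		\ell_n^3-2\pi^2V-\frac{2\pi^2}3\ell_n\leq\frac13\M_2(\gamma).
	\end{align*}
	Letting $n\to\infty$ proves \eqref{keyInequality}.
\end{proof}

\end{document}
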